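\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\A{{\mathbb A}}\def\F{{\mathbb F}}
\def\SHI{{\mathscr I}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\no}[1]{\par\medskip{\bf #1)}\ }
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Hovels for all almost split Kac-Moody groups\\ over henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G. Rousseau attached a hovel (or masure) to an almost split Kac-Moody group over a henselian real-valued field, provided the group becomes quasi-split over a tamely ramified extension. He conjectured that this proviso is unnecessary, and we prove his conjecture. Over an arbitrary real-valued field we find the exact condition: the rank one subgroups attached to the simple relative roots must keep rank one over the henselization. The proof uses neither descent of buildings nor classification, and it applies in particular to Bruhat-Tits buildings. We also construct a valuated root datum which has no hovel; this answers a question of C. Charignon.
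\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $K$ be a field with a non trivial real valuation $\omega$. For a split Kac-Moody group over $K$, the role of the Bruhat-Tits building is played by the hovel of S. Gaussent and G. Rousseau \cite{GR08}, \cite{Ro16}, now often called a masure. C. Charignon \cite{Ch} and Rousseau \cite{Ro17} reached the almost split groups of B. R\'emy \cite{Re02} by Galois descent. The main theorem of \cite{Ro17} (Theorem 6.9, completed in 6.11) provides a valuation of the relative root datum, a very good family of parahorics and an ordered affine hovel. It assumes that $K$ is henselian and that

\smallskip
(TRQS) the group becomes quasi-split over a finite tamely ramified Galois extension.
\smallskip

This fails, for instance, when the anisotropic kernel involves a division algebra which no tame extension splits. Rousseau conjectured that, over a complete field, the hovel exists without (TRQS) \cite[6.10.1]{Ro17}. For reductive groups this was a conjecture of J. Tits. Its proof was completed by B. M\"uhlherr, K. Struyve and H. Van Maldeghem \cite{MSV14}, \cite{St14}, and it goes through the classification. To our knowledge the later work on hovels, for which see \cite{He26}, has not enlarged the class of Kac-Moody groups known to have one.

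Our main result is Theorem \ref{main}. \emph{Every almost split Kac-Moody group over a henselian field has a thick ordered affine hovel, on which it acts strongly transitively, and a bordered hovel.} The valuation may be dense and the residue field imperfect. For any $K$ the same holds if the rank one subgroups attached to the simple real relative roots keep rank one over the henselization. If they do not, the root datum has no valuation compatible with $\omega$, so the hypothesis is optimal.

The hovel we obtain is glued from the minimal parahoric subgroups. Two apartments meet along a finite intersection of half-apartments, and every subset of an apartment has a good fixer. For split groups these properties are due to A. H\'ebert \cite{He20}, \cite{He22}, \cite{He26} and to N. Bardy-Panse, H\'ebert and Rousseau \cite{BHR}; H\'ebert's work on the axioms also covers the hovels of \cite{Ro17}. Here they are proved in the course of the construction. We do not extend the embedding into the hovel over a splitting field \cite[6.9.d]{Ro17}: it can fail already for reductive groups \cite[6.10.1]{Ro17}.

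One could hope for still more, namely that every valuated root datum has a good family of parahorics, as it does when the root system is finite. Charignon asked this question \cite[5.6]{Ch}, see also \cite[4.2.3.e]{Ro17}. The answer is negative (Theorem \ref{counter}).

Section \ref{s1} fixes the notation. Section \ref{s2} treats the semi-simple groups of relative rank one. The classification of torsors on the projective line restricts the Newton polygons of a matrix coefficient, and an amplification argument then gives the ultrametric inequality on the root groups.

In section \ref{s3} we deduce a family of norms on a highest weight module. These norms form an apartment, in the spirit of \cite{GI63}, and they give the valuation. In section \ref{s4} they replace the hovel of the split group, which can no longer be used, and we prove the main theorem. Section \ref{s5} contains the counter-example.

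\section{Almost split Kac-Moody groups, valuations and hovels}\label{s1}

The references for this section are \cite{Re02} and \cite{Ro17}.

\subsection{The relative root datum}\label{datum}

{\bf 1)} We write $|c|=e^{-\omega(c)}$, and $K^h$ for the henselization of $K$; the field $K$ is dense in $K^h$. Let $\g G$ be an almost split Kac-Moody group over $K$, with a maximal split torus $\g S$ and compatible standardizations. Over a separable closure it is a split group $\g G_{\mathcal S}$, with simple roots $(\alpha_j)_{j\in J}$. The anisotropic kernel $\g Z$ is the Levi subgroup of some spherical type $J_0\subset J$; it is a reductive $K$-group.

The simple relative roots are linearly independent, and are indexed by the orbits of the star action in $J\setminus J_0$. Let $I$ be the set of the orbits $i$ such that $J_0\cup i$ is spherical. The corresponding roots $a_i$ form a basis of the real relative root system $\Phi$. We write $Q=\bigoplus_{i\in I}\Z a_i$ and $W=\langle s_i\rangle$ for the Weyl group. The non divisible roots are the $wa_i$.

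The group $G=\g G(K)$ has a generating root datum $(G,(U_a)_{a\in\Phi},Z)$ with $Z=\g Z(K)$ \cite[2.5--2.7]{Ro17}. As usual $m(u)\in U_{-a}uU_{-a}$ is the element above $s_a$ attached to $u\in U_a\setminus\{1\}$. The group $N$ is generated by $Z$ and the $m(u)$, and $N/Z=W$.

\no2 For $i\in I$, the Levi subgroup of type $J_0\cup i$ is a reductive $K$-group of semi-simple $K$-rank one, with minimal Levi subgroup $\g Z$ and root groups $\g U_{\pm a_i}$. Let $\g H_i$ be the simply connected cover of its isotropic almost simple factor. Our hypothesis will be:

\smallskip
(R1) each $\g H_i$ has rank one over $K^h$.
\smallskip

\noindent It is automatic when $K$ is henselian, and also when $\g G$ is split.

\no3 We use the following properties of root data \cite[1.6]{Ro17}, \cite[6.2]{Re02}. The decomposition of an element of $U^\mp ZU^\pm$ is unique, and $U^\pm N\cap U^\mp=\{1\}$. A vectorial facet $F^v$ defines a parabolic subgroup $P(F^v)=M(F^v)\ltimes U(F^v)$. The group $M(F^v)$ is generated by $Z$ and the $U_a$ with $a(F^v)=0$, and these form a root datum. If $C^v$ is a vectorial chamber with $F^v\subset\overline{C^v}$, then $U(C^v)=(U(C^v)\cap M(F^v))\ltimes U(F^v)$. We call the component in the first factor the \emph{Levi component}.

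\subsection{Valuations and apartments}\label{val}

{\bf 1)} A \emph{valuation} \cite[3.1]{Ro17} is a family of maps $\varphi_a:U_a\to\R\cup\{+\infty\}$ such that, for $u\in U_a\setminus\{1\}$, $v\in U_b\setminus\{1\}$ and $z\in Z$:

(V0) $\varphi_a$ takes at least three values;

(V1) the sets $U_{a,l}=\varphi_a^{-1}([l,+\infty])$ are subgroups, and $U_{a,\infty}=\{1\}$;

(V2) $\varphi_{s_ab}(m(u)vm(u)^{-1})=\varphi_b(v)-b(a^\vee)\varphi_a(u)$, and $\varphi_a(zuz^{-1})-\varphi_a(u)$ is independent of $u$;

(V3) if $\{a,b\}$ is prenilpotent, $[U_{a,l},U_{b,l'}]$ lies in the group generated by the $U_{pa+qb,\,pl+ql'}$ with $p,q\in\Z_{>0}$ and $pa+qb\in\Phi$;

(V4) $\varphi_{2a}=2\varphi_a$ on $U_{2a}$.

\smallskip
The valuations $(\varphi_a+a(x))_a$, for $x\in\Hom(Q,\R)$, are \emph{equipollent} to $\varphi$. As in \cite[6.7.b]{Ro17}, we say that $\varphi$ is \emph{compatible with $\omega$} if
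$$\varphi_{a_i}(zuz^{-1})=\varphi_{a_i}(u)+\omega(\chi(z))/d$$
whenever $\chi$ is a $K$-character of $\g Z$ whose restriction to $\g S$ is $da_i$, with $d>0$.

\no2 An \emph{apartment} for $\varphi$ \cite[3.4]{Ro17} is a finite dimensional real vector space $\A$ with the following data. The $a_i$ are independent linear forms on $\A$, and $\A$ contains coroots $a_i^\vee$ with the given Cartan integers. The group $N$ acts affinely, with linear parts given by $W$, and $m(u)$ acts as the reflection $x\mapsto x-(a(x)+\varphi_a(u))a^\vee$. The space $\A^q=\Hom(Q,\R)$ is an apartment, and every apartment maps equivariantly onto it.

We set $D(a,l)=\{x\mid a(x)+l\geq0\}$. The \emph{half-apartments} are the sets $D(a,\varphi_a(u))$ for $u\neq1$, and the \emph{walls} are their boundaries. The reflections $m(u)$ generate the affine Weyl group $W^a$. A finite intersection of half-apartments is called \emph{enclosed}. This corresponds to the enclosure map $cl^\#$, which gives the largest of the enclosures of \cite[3.6.1, 6.11]{Ro17} and hence the strongest statements.

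A \emph{chimney germ} for $cl^\#$ has a \emph{base}, which is a local facet, and a \emph{direction}, which is a vectorial facet. It is the filter generated by the half-apartments $D(a,l)$ such that either $a>0$ on the direction, or $a=0$ on the direction and $D(a,l)$ contains the base. It is \emph{splayed} if its direction is spherical. A chimney germ lies on one side of each wall, and every facet lies in a chimney germ.

\subsection{Parahoric subgroups and hovels}\label{hov}

{\bf 1)} For $\emptyset\neq\Omega\subset\A$, let $U_{a,\Omega}$ be the group of the $u\in U_a$ with $\Omega\subset D(a,\varphi_a(u))$. Let $G_\Omega$ be the group generated by all the $U_{a,\Omega}$, and $U^\pm_\Omega=G_\Omega\cap U^\pm$. These groups depend only on the image of $\Omega$ in $\A^q$. Let $N(\Omega)$ be the pointwise fixer of $\Omega$ in $N$. For a filter, we take the union of the groups attached to its elements.

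The \emph{minimal parahoric subgroup} at $x$ is $P(x)=G_xN(x)$. We set $\SHI=(G\times\A)/\!\sim$, where $(g,x)\sim(h,y)$ if $y=nx$ and $g^{-1}hn\in P(x)$ for some $n\in N$. The map $\A\to\SHI$ is injective if and only if $P(x)\cap N=N(x)$ for all $x$. In that case $P(x)$ is the fixer of $x$, and $gx\in\A$ if and only if $g\in NP(x)$. We write $P(\Omega)$ for the fixer of a set or filter $\Omega$. The apartments of $\SHI$ are the $g\A$.

\no2 We shall prove the following properties, which are the axioms of \cite{He22}, \cite{He26}.

(H1) Each apartment carries a class, modulo $W^a$, of bijections with $\A$. The bijections between apartments which respect these classes are the \emph{Weyl isomorphisms}.

(H2) The intersection of two apartments is enclosed. It is fixed pointwise by a Weyl isomorphism between them which is induced by an element of $G$.

(H3) A splayed chimney germ and any chimney germ lie in a common apartment.

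\smallskip
They imply at once the axioms (MA1)--(MA4) and (MAO) of an ordered affine hovel of type $(\A,cl^\#)$, and the strong transitivity of $G$ \cite[4.10]{Ro17}.

\section{Semi-simple groups of relative rank one}\label{s2}

\subsection{Situation and formulae}\label{form}

{\bf 1)} Let $\g H$ be a simply connected almost $K$-simple group of $K$-rank one. In this section only, $\g S$ and $\g Z$ denote a maximal split torus of $\g H$ and its centralizer. Let $\pm a$ be the non divisible roots, $\g U^\pm$ their root groups and $U^\pm=\g U^\pm(K)$. We fix $s\in\g H(K)\setminus\g Z(K)$ normalizing $\g S$.

The multiplicative monoid acts on $\g U^\pm$ by endomorphisms $x\mapsto x(t)$, with $x(0)=1$ and $\sigma x\sigma^{-1}=x(a(\sigma)^{\pm1})$ for $\sigma\in\g S$. The group $\g U^\pm$ is a central extension of a vector group of weight $1$ by a (possibly trivial) vector group of weight $2$. As a variety with this action, it is their product.

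Let $\lambda$ be twice the sum of the fundamental weights outside the anisotropic kernel. It is the square of a $K$-character of $\g Z$. These characters form a group of rank one, inverted by $s$; hence $\lambda(s^2)=1$. The restriction of $\lambda$ to $\g S$ is $ka$ for an integer $k>0$.

The matrix coefficient on the highest weight line of weight $\lambda$ is a function $\Delta\in K[\g H]$. It satisfies $\Delta(vzu)=\lambda(z)$ on the big cell $\g U^-\g Z\g U^+$, and it vanishes elsewhere. We set
$$f(u)=\Delta(us)\quad(u\in\g U^+),\qquad f(v)=\Delta(s^{-1}v)\quad(v\in\g U^-),\qquad |x|=|f(x)|^{1/2k}.$$
For $x\in\g U^\pm$ and $z\in\g Z$ we have
\begin{equation}\label{e1}
f(zxz^{-1})=\lambda(z)^{\pm2}f(x),\qquad f(x(t))=t^{2k}f(x).
\end{equation}
By the Bruhat decomposition, $f(x)\neq0$ for $x\in U^\pm\setminus\{1\}$.

\no2 The following holds for points over any extension field. For $m=zs$ with $z\in\g Z$, put $\ell(m)=\lambda(z)$. Then $\ell(m^{-1})=\ell(m)$, $\Delta(gm)=\ell(m)^{-1}\Delta(gs)$ and $\Delta(mg)=\ell(m)\Delta(s^{-1}g)$.

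If $u\in\g U^+$ and $f(u)\neq0$, we can write $u=v'mv''$ with $v',v''\in\g U^-$, and $f(u)=\ell(m)$. If $v\in\g U^-$ and $f(v)\neq0$, we can write $v=u'mu''$ with $u',u''\in\g U^+$, and $f(v)=\ell(m)^{-1}$. Inverting these relations, or solving them for the outer factors, we get
\begin{equation}\label{e2}
f(x^{-1})=f(x),\qquad f(v')=f(v'')=f(u)^{-1},\qquad f(u')=f(u'')=f(v)^{-1}.
\end{equation}
With the same notation, for $x\in\g U^+$ and $y\in\g U^-$,
\begin{equation}\label{e3}
\Delta(xv)=f(xu')f(v),\qquad\Delta(uy)=f(u)f(v''y),\qquad f(mym^{-1})=\ell(m)^2f(y).
\end{equation}
The function $\Delta$ is invariant under conjugation by $\g S$. So the first formula gives
\begin{equation}\label{e4}
\Delta(xy)=\sum_{n=0}^{2k}\Delta_n(x,y),\qquad\Delta_0=1,\qquad\Delta_{2k}(x,y)=f(x)f(y),
\end{equation}
where $\Delta_n$ is homogeneous of degree $n$ in $x$ and in $y$.

\no3 Let $R=\sum c_pt^p\in K[t_1,\dots,t_n]$ and $\rho\in\R_{>0}^n$. The \emph{size} of the monomial of exponent $p$ is $|c_p|\rho^p$, and $|R|_\rho$ is the greatest size. A monomial is \emph{dominant} if all the others have a strictly smaller size. It is \emph{principal} if $p\in k\Z^n$.

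\begin{lemm}\label{slopes}
Suppose $K$ henselian. Let $g\in\g H(K[t_1,\dots,t_n])$ and $R=\Delta(g)\neq0$. For every $\rho$, some principal monomial has size $|R|_\rho$. If only one principal monomial has this size, it is dominant.
\end{lemm}

\begin{proof}
We use the theorem of Grothendieck and Harder in the following form \cite[Theorem 1.1]{An18}. For a reductive group over any field, each Zariski locally trivial torsor on $\mathbb P^1$ is deduced from $\mathcal O(1)$ by a cocharacter of a maximal split torus.

Let $z\in\g Z(K(t))$ and let $y$ be a closed point of $\mathbb P^1_K$. Use $z$ to glue the trivial $\g Z$-torsors on $\mathbb P^1\setminus\{y\}$ and on a small Zariski neighbourhood of $y$. The line bundle deduced by $\lambda$ has degree $\pm\deg(y)\ord_y\lambda(z)$. By the theorem, this degree is $\langle\lambda,\mu\rangle=k\langle a,\mu\rangle$ for a cocharacter $\mu$ of $\g S$. Hence
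\begin{equation}\label{e5}
\deg(y)\ord_y\Delta(h)\in k\Z\qquad\text{for all }h\in\g H(K(t))\text{ with }\Delta(h)\neq0 .
\end{equation}

Suppose that the monomial of exponent $p$ is dominant on a non empty open set $O$ of radii. Choose $d\in\Z^n$ and $r>1$ with $(r^{d_1},\dots,r^{d_n})\in O$. In the Laurent polynomial $R(t^{d_1},\dots,t^{d_n})$, the monomial $t^{\langle p,d\rangle}$ is dominant at the radius $r$. So $\langle p,d\rangle$ is the order at $0$ plus the number of non zero roots of absolute value $<r$. As $K$ is henselian, the roots of an irreducible polynomial all have the same absolute value. Thus $\langle p,d\rangle$ is a sum of integers (\ref{e5}), and it lies in $k\Z$. The admissible $d$ include all integral points of an open cone, so they generate $\Z^n$. Therefore $p$ is principal.

The radii at which some monomial is dominant are dense, and the first assertion follows by continuity. If a single principal monomial has size $|R|_\rho$, it has the greatest size at all nearby radii. Any other monomial with the same size at $\rho$ would exceed it at some nearby radius, which is impossible.
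\end{proof}

\begin{lemm}\label{bound}
Suppose $K$ henselian. Choose coordinates $X_j$ on $\g U^+$, homogeneous of weights $d_j\in\{1,2\}$, and set $\|x\|=\max|X_j(x)|^{1/d_j}$. Then $\|x\|/|x|$ is bounded on $U^+\setminus\{1\}$.
\end{lemm}

This is a variant of the boundedness theorem of Bruhat, Tits and Rousseau, see \cite{Pr82}.

\begin{proof}
Fix a free ultrafilter on the integers. Let $K'$ be the field of bounded sequences in $K$, modulo those tending to $0$ along the ultrafilter.

A smooth $K$-scheme with a $K'$-point has a $K$-point. Indeed, near the given point, it is defined in an affine space by $g_1=\dots=g_r=0$ and $h\neq0$, where $h$ is a multiple of an $r\times r$ Jacobian minor. The point is represented by a bounded sequence on which the $g_j$ tend to $0$ and $|h|$ has a non zero limit. Hensel's lemma applies to a suitable term.

Apply this to the smooth scheme of the proper parabolic subgroups of $\g H$ which are not geometrically conjugate to $\g Z\g U^+$. It has no $K$-point, hence no $K'$-point. So $\g H$ has rank one over $K'$, and $f$ does not vanish on $\g U^+(K')\setminus\{1\}$. If the lemma were false, rescaling would give $x_n\in U^+$ with $0<\epsilon\leq\|x_n\|\leq1$ and $f(x_n)\to0$. This sequence would define such a zero of $f$.
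\end{proof}

\begin{theo}\label{rank1}
Suppose $K$ henselian. For $x_1,\dots,x_n$ all in $U^+$, or all in $U^-$, and for every $\rho$,
$$|f(x_1(t_1)\cdots x_n(t_n))|_\rho=\max_j\,(\rho_j|x_j|)^{2k}.$$
If this maximum is non zero and attained by a single $j$, then $t_j^{2k}$ is dominant. In particular $|xx'|\leq\max(|x|,|x'|)$ on $U^+$ and on $U^-$.
\end{theo}

\begin{proof}
For $x,x'\neq1$ of the same sign, let $c$ be the coefficient of $(tt')^k$ in $f(x(t)x'(t'))$, and put
$$\beta(x,x')=\max\bigl(1,\ |c|^{1/k}/(|x|\,|x'|)\bigr).$$
For $x\in U^+$ and $x'\in U^-$ we use the same definition with $\Delta$ in place of $f$. The polynomial in the theorem is homogeneous of degree $2k$, so its principal monomials are the $t_j^{2k}$ and the $(t_it_j)^k$. By Lemma \ref{slopes} it suffices to prove that $\beta$ is always $1$.

\smallskip
a) With the notation of \ref{form}.2, formulae (\ref{e2}) and (\ref{e3}) give
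\begin{equation}\label{e6}
\beta(x,x')=\beta(x'^{-1},x^{-1})\ \text{ on }U^+,\qquad\beta(x,v)=\beta(x,u'),\qquad\beta(u,y)=\beta(v'',y).
\end{equation}
They also show that conjugation by $m$ preserves $\beta$ on pairs of the same sign. So every value of $\beta$ is taken on $U^+\times U^+$. There $c$ is a polynomial, homogeneous of degree $k$ in $x$ and in $x'$. By Lemma \ref{bound}, $C=\sup\beta$ is finite.

\smallskip
b) For $x,x'$ of the same sign, we claim that $\beta(x^{-1},x')=\beta(x,x')$. The polynomial $f(x(t_1)x^{-1}(t_2))$ vanishes for $t_1=t_2$. So it has no dominant monomial when $\rho_1=\rho_2$, and $\beta(x,x^{-1})=1$ by Lemma \ref{slopes}.

Now consider $f(x(t_1)x^{-1}(t_2)x'(t_3))$ at $\rho=(|x|^{-1},|x|^{-1},|x'|^{-1})$. If the claim failed, $(t_1t_3)^k$ or $(t_2t_3)^k$ would be dominant, of size $>1$. But the substitution $t_2=t_1$ gives $t_3^{2k}f(x')$, of size $1$.

\smallskip
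c) Let $u,w\in U^+\setminus\{1\}$ and $b=\beta(u,w)$. Write $w=v'mv''$ and put $v=v''^{-1}$. Then $wv=v'm$ and $|w||v|=1$. Every non trivial element of $U^+$ is the first factor in the decomposition of some element of $U^-$; choose $y\in U^-$ with first factor $u^{-1}$. By (\ref{e6}) and b),
$$b=\beta(w^{-1},u^{-1})=\beta(w,u^{-1})=\beta(w,y)=\beta(v'',y)=\beta(v,y).$$

d) Suppose that $b^2>C$, and consider
$$R=\Delta\bigl(u(t_1)\,w(t_2)\,v(t_3)\,y(t_4)\bigr)\qquad\text{at }\rho=(|u|^{-1},|w|^{-1},|v|^{-1},|y|^{-1}).$$
By (\ref{e4}) its exponents satisfy $p_1+p_2=p_3+p_4\leq2k$, and its principal monomials are:
\begin{itemize}
\item the constant $1$;
\item the $(t_it_j)^k$ with $i\leq2<j$, of size at most $C^k$;
\item those of $f(u(t_1)w(t_2))\,f(v(t_3)y(t_4))$. Among them $(t_1t_2t_3t_4)^k$ has size $b^{2k}$, and the others have size at most $b^k$.
\end{itemize}
So $(t_1t_2t_3t_4)^k$ is dominant. The coefficient $c'$ of $(t_1t_4)^k$ in $R(t_1,1,1,t_4)$ is the sum of the coefficients of $R$ with exponents $(k,q,q,k)$. Since $\rho_2\rho_3=1$, we get $|c'|=(b^2|u||y|)^k$.

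On the other hand, with $y'=mym^{-1}\in U^+$,
$$R(t_1,1,1,t_4)=\ell(m)^{-1}\Delta\bigl(u(t_1)\,v'\,y'(t_4)\,s\bigr).$$
Conjugation by $\g S$ shows that each monomial $t_1^{p_1}t^pt_4^{p_4}$ of $\Delta(u(t_1)v'(t)y'(t_4)s)$ satisfies $p_1-p+p_4=2k$. So the coefficient of $(t_1t_4)^k$ does not depend on $t$. At $t=0$ this polynomial is $f(u(t_1)y'(t_4))$. Hence, by (\ref{e3}),
$$|c'|\leq|\ell(m)|^{-1}(C|u||y'|)^k=(C|u||y|)^k .$$
This contradicts $b^2>C$. Thus $\beta(u,w)^2\leq C$ for all $u$ and $w$. So $C^2\leq C$, and $C=1$.
\end{proof}

\begin{coro}\label{dense}
Suppose $K$ henselian. There is a valued extension $F$ of $K$, independent of $\g H$ and with dense value group, with the following properties.

a) On $\g U^\pm(F)$ we have $|xx'|\leq\max(|x|,|x'|)$, and $|x|=0$ only for $x=1$.

b) If $u\in\g U^+(F)$, $v\in\g U^-(F)$ and $|u||v|<1$, then $uv=v_1zu_1$ in the big cell, with $|\lambda(z)|=1$, $|u_1|=|u|$ and $|v_1|=|v|$.
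\end{coro}

\begin{proof}
a) If $\omega(K^*)$ is dense, take $F=K$. Otherwise take $F=K(\tau^2)\subset K(\tau)$, where $\tau$ is an indeterminate. We give it the Gauss absolute value for which $\log|\tau|\notin\Q\,\omega(K^*)$.

After rescaling by a common denominator, we may suppose $x,x'\in\g U^\pm(K[\tau^2])$. Expand $x$ first in the quotient of weight $1$, then in the central subgroup of weight $2$. This gives a finite product $x=\prod_{j\geq0}x_j(\tau^j)$ with $x_j\in U^\pm$. The non zero numbers $|\tau|^j|x_j|$ are distinct, so $|x|=\max_j|\tau|^j|x_j|$ by Theorem \ref{rank1}. The same holds for $x'$. The theorem, applied to the concatenation of the two products, then gives the inequality.

b) We may suppose $v=u'mu''\neq1$. Then $|u'|=|v|^{-1}>|u|$, so $|uu'|=|u'|$ and $|\Delta(uv)|=1$ by (\ref{e3}). Thus $uv=v_1zu_1$ with $|\lambda(z)|=1$. Finally $f(u)=\Delta(uvs)=\lambda(z)f(u_1)$ and $f(v)=\Delta(s^{-1}uv)=\lambda(z)f(v_1)$.
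\end{proof}

\begin{prop}\label{conv}
Let $K$ be arbitrary. If $|xx'|\leq\max(|x|,|x'|)$ on $U^+$, then $\g H$ has rank one over $K^h$.
\end{prop}

\begin{proof}
By density the inequality holds on $\g U^+(K^h)$. Let $u$ be a zero of $f$ in this group. For $x\in\g U^+(K^h)$, the polynomial $f(u(t)x)$ is bounded on $K^h$, hence constant. So $\Delta(ug)=\Delta(g)$ on the dense subset $\g U^+s\g Z\g U^+$, and left translation by $u$ preserves the big cell. The stabilizer of the big cell is $\g U^-\g Z$: it contains this group, and $\Delta$ vanishes at each simple reflection outside $\g Z$. Hence $u=1$.

Let $\g S'\supset\g S$ be a maximal $K^h$-split torus and $b$ a root of $\g S'$ in $\g U^+$. The torus $(\ker b)^\circ$ centralizes a non trivial element of $\g U^+(K^h)$. As $f$ is non zero at this element, (\ref{e1}) shows that $b$ is proportional to $\lambda$ on $\g S'$. So the connected kernel of $\lambda$ in $\g S'$ centralizes $\g U^+$ and $\g U^-$, which generate $\g H$. It is therefore trivial, and $\dim\g S'=1$.
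\end{proof}

\section{Norms on a highest weight module and valuations}\label{s3}

\subsection{The module}\label{mod}

{\bf 1)} We return to the notation of section \ref{s1}. The objects of section \ref{s2} for $\g H_i$ carry an index $i$. Geometrically, $\g Z$ acts on $\g H_i$ by conjugation by elements of $\g Z_i$. So, by (\ref{e1}), there is a $K$-character $\chi_i$ of $\g Z$ such that
\begin{equation}\label{e7}
f_i(zxz^{-1})=\chi_i(z)^{\pm1}f_i(x)\qquad(x\in\g U_{\pm a_i}).
\end{equation}
Its restriction to $\g S$ is $2k_ia_i$, and its pull-back to $\g Z_i$ is $\lambda_i^2$.

\emph{From here until Theorem \ref{main} we assume} (R1). Let $F$ be the extension of $K^h$ given by Corollary \ref{dense}. Let $\F$ be an algebraic closure of $F$, with an extension of the absolute value.

\no2 Let $\widetilde{\g G}$ be the split group with the same Kac-Moody matrix as $\g G_{\mathcal S}$, whose character lattice is freely generated by the $\alpha_j$ and by fundamental weights $\varpi_j$, $j\in J$. Let $\g G^{ad}$ be the one with lattice $\bigoplus\Z\alpha_j$. The maps $\g G_{\mathcal S}\to\g G^{ad}\leftarrow\widetilde{\g G}$ are isomorphisms on $\g U^\pm$, and the second is onto with central kernel \cite[\S1]{Ro16}.

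The fibre product of $G$ and $\widetilde{\g G}(\F)$ over $\g G^{ad}(\F)$ is a central extension of $G$. It has a root datum with the same groups $U_a$ and $U^\pm$, and the same valuations. An apartment for $G$ is an apartment for the extension. The kernel lies in each $N(x)$, so the space $\SHI$ and the properties we want to prove are unchanged. \emph{We therefore replace $G$, $Z$ and $N$ by their inverse images in this extension.}

\no3 Let $\lambda=2\sum_{j\notin J_0}\varpi_j$. Let $V$ be the $\widetilde{\g G}(\F)$-module deduced from the usual $\Z$-form of the integrable module of highest weight $\lambda$ \cite[\S\S2--3]{Ro16}. Let $\xi_0$ be a highest weight vector and $\xi_0^*$ the corresponding coordinate.

We grade $V$ by the relative weights $\mu=\lambda+\gamma$, with $\gamma$ in the relative root lattice. Then $V_\lambda=\F\xi_0$, and $Z$ preserves each $V_\mu$; it acts on $\xi_0$ by a character, again written $\lambda$. The component of degree $\gamma$ of an operator $g$ is written $g^{[\gamma]}$. An element $u\in U_a$ acts as $1+\sum_{n>0}u^{[na]}$. For $a=\pm a_i$, the element $u(t)$ acts as $\sum_{n\geq0}t^nu^{[na]}$.

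Being simply connected, $\g H_i$ maps to $\widetilde{\g G}$ over $\F$, and $h\mapsto\xi_0^*(h\xi_0)$ is its function $\Delta$. Its coroot $a_i^\vee$ acts on $V_\mu$ with weight $\mu(a_i^\vee)$, where $\lambda(a_i^\vee)=2k_i$. So, for $u\in U_{\pm a_i}\setminus\{1\}$, the element $m(u)$ sends $V_\mu$ to $V_{s_i\mu}$.

A \emph{word} is a formal product $M=u_1^{[n_1b_1]}\cdots u_r^{[n_rb_r]}$, with $b_j\in\{\pm a_i\mid i\in I\}$, $u_j\in U_{b_j}\setminus\{1\}$ and $n_j\geq0$. It acts on $V$ as a homogeneous operator. We set $[M]=\prod|u_j|^{n_j}$.

\begin{prop}\label{key}
For every word $M$ we have $|\xi_0^*(M\xi_0)|\leq[M]$.
\end{prop}

\begin{proof}
Put $B_i^\pm=\{x\in\g U_{\pm a_i}(F)\mid|x|<1\}$ and $T_i=\{z\in\g Z_i(F)\mid|\lambda_i(z)|=1\}$. We have three relations in $\widetilde{\g G}(\F)$.
\begin{itemize}
\item $T_i$ normalizes every $B_j^\pm$. This follows from (\ref{e7}), since the pull-back of $\chi_j$ to $\g Z_i$ is a $K$-character, hence a rational multiple of $\lambda_i$.
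\item $B_i^+$ and $B_j^-$ commute for $i\neq j$, since no root has coefficients of both signs.
\item $B_i^+B_i^-\subset B_i^-T_iB_i^+$, by Corollary \ref{dense}.b.
\end{itemize}
Let $g$ be a product of elements of the $B_i^\pm$. By induction on the number of inversions in the sequence of signs, $g$ is a product of elements of the $B_i^-$, then of the $B_i^+$, then of the $T_i$. Hence $|\xi_0^*(g\xi_0)|=1$.

So the polynomial $R=\xi_0^*(u_1(t_1)\cdots u_r(t_r)\xi_0)$ has absolute value $1$ at each point of $F^r$ with $|t_j|<|u_j|^{-1}$ for all $j$. As $|F^*|$ is dense, so are the radii in $|F^*|^r$ at which $R$ has a dominant monomial. By continuity $|R|_\rho=1$ for $\rho=(|u_j|^{-1})_j$. Now $\xi_0^*(M\xi_0)$ is the coefficient of $t_1^{n_1}\cdots t_r^{n_r}$ in $R$.
\end{proof}

\subsection{The apartment of norms}\label{norms}

{\bf 1)} On the subspace of $V$ spanned by the vectors $M\xi_0$, set
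$$\|\xi\|=\sup_M\ |\xi_0^*(M\xi)|/[M].$$
By Proposition \ref{key} this is a finite ultrametric semi-norm, and $\|\xi_0\|=1$. Since words are homogeneous, $\|\xi\|$ is the maximum of the semi-norms of the homogeneous components $\xi_\mu$. By construction $\|u^{[na]}\xi\|\leq|u|^n\|\xi\|$ for $a=\pm a_i$ and $u\in U_a$.

Let $\widehat\A=\Hom(\Z\lambda\oplus Q,\R)$; it contains the coroots $a_i^\vee$. For $z\in Z$, define $\nu(z)\in\widehat\A$ by
$$\lambda(\nu(z))=\log|\lambda(z)|,\qquad a_i(\nu(z))=\log|\chi_i(z)|/2k_i .$$
If $M$ is a word of degree $-\gamma$, then $z^{-1}Mz$ is a word, and $[z^{-1}Mz]=e^{\gamma(\nu(z))}[M]$ by (\ref{e7}). So $Z$ preserves our subspace, and
\begin{equation}\label{e8}
\|z\xi\|=e^{\mu(\nu(z))}\|\xi\|\qquad\text{for $\xi$ of weight $\mu$.}
\end{equation}
The group $G$ is generated by $Z$ and the $U_{\pm a_i}$. It therefore acts on the quotient $E=\bigoplus_{\mu\in\lambda+Q}E_\mu$ of our subspace by the kernel of the semi-norm.

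\no2 For $y\in\widehat\A$ we define a norm on $E$ by
$$p_y(\xi)=\max_\mu\ e^{-\mu(y)}\|\xi_\mu\| .$$
The group $G$ acts on norms by $g.p=p\circ g^{-1}$. We call an operator a \emph{contraction} if it does not increase the norm. Clearly
\begin{equation}\label{e9}
g\text{ is a contraction for }p_y\iff\|g^{[\gamma]}\|\leq e^{\gamma(y)}\text{ for all }\gamma\in Q .
\end{equation}

Let $u\in U_{a_i}$ and $v\in U_{-a_i}$ be non trivial. By (\ref{e4}), $\xi_0^*(u^{[2k_ia_i]}v^{[-2k_ia_i]}\xi_0)=f_i(u)f_i(v)$. So these two operators have norms exactly $|u|^{2k_i}$ and $|v|^{2k_i}$. Moreover $E_{\lambda-2k_ia_i}\neq0$ for all $i$, so $y\mapsto p_y$ is injective.

\begin{lemm}\label{prop}
a) The group $N$ permutes the norms $p_y$. The resulting action on $\widehat\A$ is affine, with linear parts given by $W$, and $z\in Z$ acts as the translation by $\nu(z)$.

b) For $a\in\Phi$ and $u\in U_a\setminus\{1\}$, the set of the $y$ such that $u$ is a contraction for $p_y$ is a half-space $D(a,\varphi_a(u))$. The element $u$ fixes these norms, and $m(u)$ acts as the reflection in the boundary of this half-space. For $a=\pm a_i$ we have $\varphi_a(u)=-\log|u|$.

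c) For $g\in G$, the set $\{(y,y')\mid g.p_y=p_{y'}\}$ is closed and convex.

d) If $u\in U^\pm$ and $u.p_y=p_{y'}$, then $y=y'$.

e) If $u\in U(C^v)$ fixes $p_y$, so does its Levi component in $M(F^v)$, for each $F^v\subset\overline{C^v}$.

f) If $u^\pm\in U^\pm$ and $u^-u^+$ fixes $p_y$, then $u^-$ and $u^+$ fix $p_y$.
\end{lemm}

\begin{proof}
a), b) The assertion about $Z$ is (\ref{e8}). Let $a=\pm a_i$. By \ref{norms}, $u$ is a contraction for $p_y$ exactly when $|u|\leq e^{a(y)}$. As $|u^{-1}|=|u|$, it then fixes $p_y$.

Let $y_0$ be on the boundary of this half-space. By (\ref{e2}), the three factors of $m(u)$ fix $p_{y_0}$. On $E_\mu$ we have $p_y=e^{-\mu(y-y_0)}p_{y_0}$, and $m(u)E_\mu=E_{s_i\mu}$. Hence $m(u).p_y=p_{y_0+s_i(y-y_0)}$. These elements and $Z$ generate $N$, which proves a). The general case of b) follows by conjugation, and from $U_{2a}\subset U_a$.

c) The condition means that $p_{y'}(g\xi)\leq p_y(\xi)$ and $p_y(g^{-1}\xi)\leq p_{y'}(\xi)$ for all homogeneous $\xi$. This is a family of affine inequalities in $(y,y')$.

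d) For $\xi\in E_\mu$, the component of weight $\mu$ of $u\xi$ is $\xi$. So $p_y(\xi)=p_{y'}(u\xi)\geq p_{y'}(\xi)$. The element $u^{-1}$ gives the reverse inequality.

e) The map $u\mapsto\sum_{\gamma(F^v)=0}u^{[\gamma]}$ is multiplicative on $U(C^v)$. It gives the action of the Levi component on each root group, hence on all of $U(C^v)$. Now apply (\ref{e9}) to $u$ and $u^{-1}$.

f) Let $E_n$ be the sum of the $E_{\lambda-\gamma}$ with $\gamma$ of height $n$, and put $h=u^-u^+$. We use the norm $p_y$, and the fact that a unipotent contraction is an isometry. Suppose by induction that $u^+$ is an isometry of $E_{<n}$, and let $\pi$ be the projection onto $E_{<n}$. Then $\pi u^-=\pi h(u^+)^{-1}$ is a unipotent contraction of $E_{<n}$. So $\pi h=(\pi u^-)u^+$ is an isometry of $E_{<n}$.

For $\xi\in E_n$, write $(u^+)^{-1}\xi=\xi+\xi'$ with $\xi'\in E_{<n}$. We have $\pi h(\xi+\xi')=\pi u^-\xi=0$, so $p_y(\xi')=p_y(\pi h\xi)\leq p_y(\xi)$. Thus $(u^+)^{-1}$ is a unipotent contraction of $E_{\leq n}$, which completes the induction. So $u^+$ is an isometry of $E$, and so is $u^-$.
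\end{proof}

\begin{prop}\label{valuation}
The maps $\varphi_a$ of Lemma \ref{prop}.b, with $\varphi_a(1)=+\infty$, form a valuation compatible with $\omega$. The space $\widehat\A$ is an apartment for it.
\end{prop}

\begin{proof}
The set $U_{a,l}$ is the fixer in $U_a$ of the norms $p_y$, $y\in D(a,l)$. This gives (V1) and (V4). Axiom (V0) follows from $|u(t)|=|t||u|$. For $n\in N$, the half-space of $nun^{-1}$ is the image under $n$ of that of $u$. Together with \ref{prop}.a and \ref{prop}.b, this gives (V2), the compatibility with $\omega$ and the last assertion.

For (V3), let $u\in U_{a,l}$, $u'\in U_{b,l'}$ and $g=[u,u']$. Suppose first that $a$ and $b$ are not proportional, and choose $y$ with $a(y)=-l$ and $b(y)=-l'$. Then $g$ fixes $p_y$. By the commutation axiom of root data, $g=u_1\cdots u_r$ with $u_j\in U_{c_j}$. Here the roots $c_j=p_ja+q_jb$, with $p_j,q_j\in\Z_{>0}$, lie on distinct rays and are ordered by slope. The components of $g$ with degree in $\R c_1$ are those of $u_1$. So $u_1$ is a contraction for $p_y$, and it fixes $p_y$. By induction every $u_j$ fixes $p_y$, that is, $\varphi_{c_j}(u_j)\geq p_jl+q_jl'$.

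If $a$ and $b$ are proportional, the only case to consider is $a=b$ with $2a\in\Phi$, and we may take $a=a_i$. The commutator $[u(t),u'(t')]$ lies in the vector group $\g U_{2a}$. It is homogeneous of degree $2$ in $(t,t')$ and trivial when $tt'=0$, so it equals $tt'g$. Hence $|g|\leq\max(|t||u|,|t|^{-1}|u'|)$ for all $t\in F^*$. By density $|g|^2\leq|u||u'|$, which means that $\varphi_{2a}(g)\geq l+l'$.
\end{proof}

\section{Hovels and bordered hovels}\label{s4}

\subsection{Situation}\label{sit}

Let $\A$ be any apartment for $\varphi$. For $u\in U^\pm$, the condition $u.p_y=p_y$ depends only on the image of $y$ in $\A^q$. It therefore defines a subset $\Fix(u)$ of $\A$. This set is closed and convex. It contains a sector of direction $\pm C^v_+$, where $C^v_+$ is the fundamental chamber, because $u$ is a finite product of root elements.

The results \ref{dec} to \ref{inter} use only the root datum and Lemma \ref{prop}. They hold, with the same proofs, for each Levi subgroup $M(F^v)$ and each of its apartments.

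\begin{lemm}\label{dec}
For $\emptyset\neq\Omega\subset\A$ we have $G_\Omega=U^+_\Omega U^-_\Omega N_\Omega=U^-_\Omega U^+_\Omega N_\Omega$, where $N_\Omega$ is a subgroup of $N(\Omega)$.
\end{lemm}

\begin{proof}
We follow \cite[3.4]{GR08}. For a non divisible root $a$, let $H_a=\langle U_{a,\Omega},U_{-a,\Omega}\rangle$. By the theory in rank one \cite[6.4.7]{BT72}, $H_a=U_{a,\Omega}U_{-a,\Omega}(H_a\cap N)$. An element of $H_a\cap N$ fixes the norms above $\Omega$, hence the image of $\Omega$ in $\A^q$. It is a product of elements $m(u)$ with $u\in U_{\pm a}$ \cite[6.1.2 (12)]{BT72}, so it moves points only along $\R a^\vee$. Therefore it fixes $\Omega$. Let $N_\Omega$ be generated by the groups $H_a\cap N$, and put $X=U^+_\Omega U^-_\Omega N_\Omega$.

Let $a=a_i$, and let $F^v$ be the panel of $C^v_+$ in $\ker a$. The groups $R^\pm=G_\Omega\cap U(\pm F^v)$ are normalized by $H_a$. By \ref{prop}.e and \ref{prop}.b, $U^\pm_\Omega=R^\pm U_{\pm a,\Omega}$. Hence $X=R^+R^-H_aN_\Omega$. This expression does not change when $\Phi^+$ is replaced by $s_i\Phi^+$. By induction, $X$ is the same for all the positive systems $w\Phi^+$. So it is stable under left multiplication by every $U_{b,\Omega}$, and $X=G_\Omega$. The other order is symmetric.
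\end{proof}

A \emph{cell} of a finite set of walls is a non empty intersection obtained by choosing a closed side of each of them.

\begin{lemm}\label{iwa}
Let $g\in G$ and let $C^v$ be a vectorial chamber. There is a finite set of walls such that $g\in U(C^v)NG_\Omega$ for each of its cells $\Omega$. In particular $G=U(C^v)NG_{\g F}$ when $\g F$ is a point or a chimney germ.
\end{lemm}

\begin{proof}
This is the proof of the Iwasawa decomposition \cite[7.3.1]{BT72}, keeping track of the walls as in \cite{He20}. We may take $U(C^v)=U^+$. The property holds for $g=1$, and it is preserved by left multiplication by $U^+$ and $Z$. It remains to multiply by an element $n_i\in N$ above $s_i$.

On a cell $\Omega$, write $g=u'unq$ with $u'\in U^+\cap n_i^{-1}U^+n_i$, $u\in U_{a_i}$, $n\in N$ and $q\in G_\Omega$. Then $n_ig\in U^+vn'G_\Omega$, with $v\in U_{-a_i}$ and $n'=n_in$. If $v\neq1$, we add the inverse image under $n'$ of the wall of $v$. For a cell $\Omega'\subset\Omega$ on one side of it, $n'^{-1}vn'\in G_{\Omega'}$. On the other side, write $v=u_1mu_2$ with $u_1,u_2\in U_{a_i}$; then $n'^{-1}u_2n'\in G_{\Omega'}$. In both cases $n_ig\in U^+NG_{\Omega'}$.
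\end{proof}

\begin{lemm}\label{fix}
For $u\in U^\pm$, the set $\Fix(u)$ is enclosed and equal to $\{x\mid u\in U_x^\pm\}$. It is all of $\A$ only if $u=1$.
\end{lemm}

\begin{proof}
Take $u\in U^+$ and apply Lemma \ref{iwa} with $U(C^v)=U^-$. Let $\Omega$ be a cell whose interior meets the interior of $\Fix(u)$. Write $u=vnq$ with $v\in U^-$, $n\in N$ and $q\in G_\Omega$. For $y$ in a non empty open subset of $\widehat\A$ we have $v.p_{ny}=p_y$, so $ny=y$ by \ref{prop}.d. Thus $n$ acts trivially on $\widehat\A$; it lies in $Z$ and normalizes $G_\Omega$.

Moreover $N_\Omega\subset Z$, as $\Omega$ has interior points. By Lemma \ref{dec}, $u\in U^-U^+_\Omega Z$, and uniqueness gives $u\in U^+_\Omega$. In particular $\Omega\subset\Fix(u)$.

The set $\Fix(u)$ is the closure of its interior, so it is the union of these cells. Being convex, it is an intersection of half-spaces bounded by some of our finitely many walls. We have also shown that $u\in U_x^+$ for $x\in\Fix(u)$, and the converse is clear. If $\Fix(u)=\A$, one of these cells $\Omega$ contains a sector of direction $-C^v_+$. Then $G_\Omega\subset U^-$, and $u=1$.
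\end{proof}

\begin{prop}\label{inter}
a) We have $P(x)=U_x^+U_x^-N(x)=U_x^-U_x^+N(x)$ and $P(x)\cap U^\pm N=U_x^\pm N(x)$. In particular $\A$ embeds in $\SHI$. An element $u\in U^\pm$ fixes $\Fix(u)$ and sends no other point of $\A$ into $\A$.

b) Let $g\in G$, and suppose that $\Omega=\{x\in\A\mid gx\in\A\}$ is non empty. Then $g=nu^-u^+$ with $n\in N$, $u^\pm\in U^\pm$ and $\Omega=\Fix(u^-)\cap\Fix(u^+)$. The same holds with the signs exchanged.
\end{prop}

\begin{proof}
a) This follows from Lemmas \ref{dec} and \ref{fix}, and from $U^\pm N\cap U^\mp=\{1\}$.

b) A point $x$ is in $\Omega$ if and only if $g\in NP(x)=NU_x^-U_x^+$. This depends only on the image of $x$ in $\A^q$, so we may suppose $\A=\widehat\A$.

Then $y\in\Omega$ if and only if $g.p_y$ is one of the norms $p_{y'}$. One implication is clear. For the other, write $g=unq$ with $u\in U^+$, $n\in N$ and $q\in G_y$. By \ref{prop}.d and Lemma \ref{fix} we get $u\in G_{ny}$, so $g\in nG_y$. It now follows from \ref{prop}.c that $\Omega$ is convex and that $y\mapsto y'$ is affine on $\Omega$.

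For each $w\in W$, there is at most one decomposition $g=nu^-u^+$ with $n$ above $w$. So $\Omega$ is the union of countably many sets $\Fix(u^-)\cap\Fix(u^+)$, and one of them has the same affine span as $\Omega$. On this set $y'=ny$. Hence $y'=ny$ on all of $\Omega$, so $u^-u^+$ fixes $p_y$ for all $y\in\Omega$. We conclude by \ref{prop}.f. For the other order, use \ref{prop}.f for the inverse element.
\end{proof}

\begin{lemm}\label{chim}
If $\g R$ and $\g F$ are chimney germs in $\A$, with $\g R$ splayed, then $G=P(\g R)NP(\g F)$.
\end{lemm}

\begin{proof}
We argue as Charignon does, see \cite[4.3.4]{Ro17}. Let $F^v$ be the direction of $\g R$ and $M=M(F^v)$. By Lemma \ref{iwa}, $G=U(F^v)MNG_{\g F}$.

Let $u\in U(F^v)$. Its fixed set is a finite intersection of half-apartments $D(b,l)$. It contains a sector of direction $C^v$ for every chamber $C^v$ in the star of $F^v$. So each such $b$ is positive on all these chambers, which forces $b(F^v)>0$. Hence $U(F^v)\subset P(\g R)$.

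Put $N_M=N\cap M$. It remains to see that $M=M_{\g R}N_MM_{\g F'}$ for each chimney germ $\g F'=n\g F$. Let $M'$ be generated by $Z$ and the root groups of $M$ whose roots vanish on the direction of $\g F'$. The root system of $M$ is finite. Apply Lemma \ref{iwa} in $M$, with a positive system containing the roots that are positive on this direction. We get $M=M_{\g R}N_MM'M_{\g F'}$.

For the roots of $M'$, the germs $\g F'$ and $n'\g R$ (with $n'\in N_M$) lie in the same half-apartments as their bases. So $M'=M'_{n'\g R}(N\cap M')M'_{\g F'}$ is the Bruhat decomposition for two local facets in a valuated root datum of finite type \cite[7.3.4]{BT72}. The lemma follows.
\end{proof}

\begin{theo}\label{main}
Let $K$ be a field with a non trivial real valuation $\omega$, let $\g G$ be an almost split Kac-Moody group over $K$, and let $G=\g G(K)$. The relative root datum of $G$ has a valuation compatible with $\omega$ if and only if {\rm(R1)} holds. This is always the case when $K$ is henselian. The valuation is then unique up to equipollence, and for every apartment $\A$:

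a) The space $\SHI$ satisfies {\rm(H1)}, {\rm(H2)} and {\rm(H3)}. It is a thick ordered affine hovel of type $(\A,cl^\#)$, and $G$ acts on it strongly transitively by vectorially Weyl automorphisms.

b) The stabilizer of $\A$ is $N$. For $\emptyset\neq\Omega\subset\A$, the group $P(\Omega)$ is transitive on the apartments containing $\Omega$, and $P(\Omega)=(P(\Omega)\cap U^\pm)(P(\Omega)\cap U^\mp)N(\Omega)$.

c) On each of the three bordered apartments of $\A$, the minimal family of parahorics is very good and compatible with $cl^\#$, in the sense of \cite[4.2, 4.12]{Ro17}. It is the only very good family.

d) If $\omega$ is discrete, $\A$ is semi-discrete. In all cases, if $U_{a,l+}=\varphi_a^{-1}(]l,+\infty])$, the group $U_{a,l}/U_{a,l+}$ is an extension of two finite dimensional vector spaces over the residue field.
\end{theo}

\begin{proof}
Under (R1) a compatible valuation exists by Proposition \ref{valuation}. Conversely, let $\psi$ be a compatible valuation. For $u,u'\in U_{a_i}\setminus\{1\}$, put $z=m(u)m(u')^{-1}$. By (V2), conjugation by $z$ adds $2\psi_{a_i}(u)-2\psi_{a_i}(u')$ to $\psi_{a_i}$. By \ref{form}.2, $\chi_i(z)=(f_i(u)/f_i(u'))^2$. So $\psi_{a_i}(u)+\log|u|$ is constant. Then (V1) and Proposition \ref{conv} give (R1). The $a_i$ are independent and the $\psi_{a_i}$ determine $\psi$, so $\psi$ is unique up to equipollence.

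\smallskip
a), b) Assertion b) follows from Proposition \ref{inter}.b and the last sentence of Lemma \ref{fix}.

Let $G^\circ$ be the normal subgroup generated by the root groups. We have $G=G^\circ Z$, and $G^\circ\cap N$ acts on $\A$ as $W^a$ \cite[3.4.3.c]{Ro17}. So the maps $g:\A\to g\A$, for $g\in G^\circ$, define the structures in (H1), and $G$ acts by vectorially Weyl automorphisms.

Let $g\in G^\circ$ with $\A\cap g\A\neq\emptyset$, and write $g=nu^-u^+$ as in \ref{inter}.b. Then $n\in G^\circ$, and $\A\cap g\A=n\Omega$ is enclosed. The element $gn^{-1}\in G^\circ$ fixes this set and sends $\A$ to $g\A$. This is (H2). Property (H3) is Lemma \ref{chim}.

A wall is the boundary of $\Fix(u)$ for some root element $u$. Let $D'$ be the opposite half-apartment. By \ref{inter}.a, the half-apartments $\Fix(u)$, $D'$ and $uD'$ meet pairwise along the wall. So $\SHI$ is thick.

\smallskip
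c) We use the names of the axioms in \cite[4.2]{Ro17}. For $x$ in the fa\c cade of direction $F^v$, the minimal parahoric $P(x)$ is the semi-direct product of $U(F^v)$ and of the minimal parahoric of $M(F^v)$ at $x$. Axioms (P1)--(P4) and (P6) hold by definition. Now apply \ref{fix} and \ref{inter} to $M(F^v)$. Part a) of \ref{inter} gives (P5) and (P8). Part b) shows that fixed point sets are closed, which gives (P10). Lemma \ref{fix} gives the compatibility with $cl^\#$.

For (P7) and (P9) we follow \cite[5.6]{Ro17}. Working in a Levi subgroup, we may suppose $x\in\A$. It suffices to show that
$$NP(x)\cap P(F^v)\subset NP(\overline{x+F^v}),\qquad P(x)\cap P(F^v)\subset P(\overline{x+F^v}).$$
Here $\overline{x+F^v}$ is the union, for $F_2^v\subset\overline{F^v}$, of the projections of $x+\overline{F^v}+\langle F_2^v\rangle$ to the fa\c cade of direction $F_2^v$.

Let $g\in NP(x)\cap P(F^v)$ and $M=M(F^v)$. By Lemma \ref{iwa} for $M$, we have $g=nuq$ with $n\in N\cap M$, $q\in M_x$ and $u\in U(C^v)$, for some chamber with $F^v\subset\overline{C^v}$. Clearly $q\in P(\overline{x+F^v})$. As $ux\in\A$, the element $u$ fixes $x$, hence $x+\overline{C^v}$ by (\ref{e9}). By \ref{prop}.e and Lemma \ref{fix}, its Levi component in $M(F_2^v)$ lies in $M(F_2^v)_y$ for all $y\in x+\overline{C^v}+\langle F_2^v\rangle$. So $u\in P(\overline{x+F^v})$, which proves the first inclusion. If $g\in P(x)$, then $n\in N(x)\cap M$, and this group fixes $\overline{x+F^v}$. This proves the second.

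Every family of parahorics contains the minimal one, and two nested very good families are equal \cite[5.10]{Ro17}. This gives the uniqueness.

\smallskip
d) We may take $a=a_i$. Then $\varphi_a=\omega\circ f_i/2k_i$, whence the first assertion. Let $\mathcal O$ be the valuation ring and $\g m$ its maximal ideal. By (\ref{e1}), $U_{a,l}\cap U_{2a}$ and the image of $U_{a,l}$ in $U_a/U_{2a}$ are $\mathcal O$-submodules of finite dimensional $K$-vector spaces. Multiplication by $\g m$ sends them into the modules defined in the same way by $U_{a,l+}$. Finally, for a submodule $L$ of $K^d$, the space $L/\g mL$ has dimension at most $d$.
\end{proof}

\subsection{Remarks}

{\bf 1)} When $K$ is henselian and (TRQS) holds, the space ${}_K\A$ of \cite[6.6]{Ro17} is an apartment for a compatible valuation. By the two uniqueness statements, our hovel and bordered hovel are then those of \cite[6.9]{Ro17}. When $\g G$ is reductive, Theorem \ref{rank1} and Proposition \ref{valuation} give its Bruhat-Tits building over any henselian field, with no case distinction and independently of \cite{MSV14}, \cite{St14}.

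\no2 Inessential apartments also exist without (TRQS). Let $V_1$ be a vector space with roots and coroots as in \ref{val}.2. Suppose given a linear map from $Y(\g S)\otimes\R$ to $V_1$ which respects roots and coroots, as in \cite[6.6, 6.7]{Ro17}. The formula $\chi(\nu(z))=-\omega(\chi(z))$ gives an equivariant homomorphism $\nu:Z\to V_1$.

Choose $n_i=m(u_i)$ with $u_i\in U_{a_i}\setminus\{1\}$. The vector $\nu(n_i^2)$ lies in $\R a_i^\vee$ and is fixed by $s_i$. If $i\neq j$ and $s_is_j$ has finite order $r$, the vector $\nu((n_in_j)^r)$ lies in $\R a_i^\vee+\R a_j^\vee$ and is fixed by $s_is_j$. So both vanish, and $N$ acts on $V_1$ with $z$ translating by $\nu(z)$ and $n_i$ acting as $s_i$. After a change of origin, $V_1$ is an apartment.

\section{A valuated root datum without hovel}\label{s5}

The proof of Proposition \ref{key} uses a maximum principle for polynomials, which has no counterpart in the axioms (V0)--(V4). We now show that these axioms alone do not suffice.

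\subsection{The root datum}\label{exo}

The construction is of the kind introduced by Tits for twin trees \cite{Ti92}, see also \cite{RR06}. It differs from affine $SL_2$ over $\Q$ by one sign.

\no1 Let $\Phi$ be the real root system with $a_1(a_2^\vee)=a_2(a_1^\vee)=-2$, and $\delta=a_1+a_2$. It is the union of the two \emph{classes} $a_i+\Z\delta$. A pair of roots is prenilpotent if and only if it lies in one class. Each root is $wa_i$ for a unique pair $(w,i)$. Below, $\{i,j\}=\{1,2\}$.

Let $T=(\Q^*)^2$, with elements written $\tau=h_1(t)h_2(t')$, and put
$$\chi_1(\tau)=t^2t'^{-2},\qquad\chi_2(\tau)=\operatorname{sgn}(t)\,t^{-2}t'^2 .$$
Let $L_i=SL_2(\Q)\rtimes h_j(\Q^*)$, where $h_j(t)$ acts by conjugation by $\operatorname{diag}(\chi_i(h_j(t)),1)$. In $L_i$ we set
$$h_i(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad x_i(r)=\begin{pmatrix}1&r\\0&1\end{pmatrix},\quad y_i(r)=\begin{pmatrix}1&0\\r&1\end{pmatrix},\quad n_i=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
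Thus $T\subset L_i$ acts on $x_i(\Q)$ by $\chi_i$. Let $N=\langle T,n_1\rangle*_T\langle T,n_2\rangle$, so that $N/T=W$.

For $c=wa_i$, let $U_c\simeq\Q$ be the set of the pairs $(n,r)$, with $n\in N$ above $w$ and $r\in\Q$, modulo $(n\tau,r)\sim(n,\chi_i(\tau)r)$. The group $N$ permutes the groups $U_c$; we write this action $n\cdot x$. We identify $U_{a_i}$ with $x_i(\Q)$.

\no2 Let $A_i$ (resp. $A'_i$) be the direct sum of the $U_{a_i+q\delta}$ for $q\geq0$ (resp. $q\geq1$). Then $n_i\cdot A_j=A'_i$. Put
$$B=T\ltimes(A_1*A_2),\qquad P_i=L_i*_{TU_{a_i}}(T\ltimes A_i).$$
We map $B$ to $P_i$ by the identity on $TA_i$ and by $x\mapsto n_i^{-1}(n_i\cdot x)n_i$ on $A_j$. This map is injective, by the normal form theorem for amalgams. Indeed, in the image of an alternating word, two consecutive letters from $A'_i$ are separated by $n_ixn_i^{-1}$ with $x\in A_i\setminus\{1\}$. This element is either reduced of length three or in $L_i\setminus TU_{a_i}$.

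Let $G=P_1*_BP_2$. In $G$ we have $n_ixn_i^{-1}=n_i\cdot x$ for $x\in U_c$, when $c>0$ and $c\neq a_i$. By induction on the height, the maps $(n,r)\mapsto nx_i(r)n^{-1}$ extend to all roots the embeddings of the positive $U_c$ in $G$. Two roots of one class can be made positive by an element of $W$, so \emph{their root groups commute}.

The retraction $P_i\to L_i$ which kills $A'_i$ sends $B$ onto $TU_{a_i}$. Hence $U_{-a_i}=y_i(\Q)$ is not contained in $B$. So $(G,(U_c),T)$ is an RGD-system, and therefore $TU^+\cap U^-=\{1\}$ \cite[8.6--8.8]{AB08}. It is thus a generating root datum of type $\Phi$.

\no3 Let $\omega$ be the $3$-adic valuation. Let $h_i(t)$ act on $\A^q$ as the translation by $-\omega(t)a_i^\vee$, and $n_i$ as $s_i$. Since $\omega$ does not see the sign in $\chi_2$, this defines an action of $N$, just as for affine $SL_2$. Define $\varphi_c$ by $D(c,\varphi_c(nx_i(r)n^{-1}))=nD(a_i,\omega(r))$.

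The element $m(x_i(r))=h_i(r)n_i$ acts as the reflection in the boundary of $D(a_i,\omega(r))$. This gives (V2). Axioms (V0) and (V1) are clear, and (V3) and (V4) are trivial. So $\varphi$ is a valuation.

\begin{theo}\label{counter}
Let $\A$ be any apartment for this valuated root datum, $X$ a $G$-set and $\iota:\A\to X$ an $N$-equivariant map. Suppose that each $u\in U_c$ fixes $\iota(D(c,\varphi_c(u)))$ pointwise. Then $\iota$ is not injective. In particular the minimal family of parahorics does not satisfy {\rm(P5)}, and there is no good family of parahorics.
\end{theo}

\begin{proof}
Choose $x\in\A$ with $a_1(x)=a_2(x)=-1/3$. Put $o=\iota(x)$ and $p=x_2(1)o$. The element $y_i(r)$ fixes $o$ when $\omega(r)\geq0$. Since $x_i(1)=y_i(1)n_iy_i(1)$, we also have $p=y_2(1)n_2o$.

If $\omega(r)\geq0$, then $y_1(r)$ commutes with $x_2(1)$ and fixes $o$, so it fixes $p$. If $\omega(r)\geq1$, then $x_1(r)$ commutes with $y_2(1)$ and fixes $n_2o$, because $a_1(n_2x)=-1$. So it fixes $p$ too. Next,
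$$x_1(1)p=y_1(1)n_1p=y_1(1)\,\bigl(n_1y_2(1)n_1^{-1}\bigr)\,n_1n_2o .$$
The middle factor lies in $U_{-a_1-\delta}$. So $y_1(3)$ commutes with the first two factors. It also fixes $n_1n_2o$, hence it fixes $x_1(1)p$. Therefore $p$ is fixed by
$$x_1(-1)\,y_1(3)\,x_1(1)=y_1(-3/2)\,h_1(-2)\,x_1(3/2),$$
and thus by $h_1(-2)$.

Now $h_1(-2)=m(x_1(-2))m(x_1(1))^{-1}$ acts trivially on $\A$, and $\chi_2(h_1(-2))=-1/4$. So $x_2(-1/4)o=x_2(1)o$, that is, $x_2(5/4)$ fixes $o$. As $\omega(5/4)=0$, the element
$$m=y_2(-4/5)\,x_2(5/4)\,y_2(-4/5)\in N$$
fixes $o$. But $m$ acts on $\A$ as the reflection in the wall $a_2=0$. So $mx\neq x$, while $\iota(mx)=\iota(x)$.

For the last assertion take $X=\SHI$: we get $m\in P(x)\cap N$ and $m\notin N(x)$. The same then holds for every family of parahorics, since it contains the minimal one.
\end{proof}

\end{document}
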